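\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathscr L}
\newcommand{\KK}{\mathscr K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ns}{\nabla_\sigma}
\allowdisplaybreaks

\title{\bf An Energy Method for Degenerate SDEs with Singular Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for the theorem of Huang and Wang on degenerate SDEs with singular drift, and for its application to generalized Heisenberg groups. The general theorem is derived from an It\^o formula for potentials which needs no a priori estimate on the solution. On Heisenberg groups, the $L^p$ regularity theory of the Kolmogorov equation is replaced by one energy identity and an integration by parts against the heat kernel.
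\end{abstract}

\noindent{\bf AMS subject Classification:} 60H10, 35H20.\\
{\bf Keywords:} Degenerate SDEs, pathwise uniqueness, energy estimate, Heisenberg group.

\section{Introduction}

The usual way to solve an SDE with irregular drift is to remove the drift by a change of variables. This device is due to Zvonkin \cite{Zv}. It was developed for non-degenerate noise in \cite{Ve,KR,FF,Zh1}, and for kinetic systems in \cite{CdR,WZ,Zh2}.

Huang and Wang \cite{HW} considered degenerate equations whose singular drift points in the directions of the noise:
$$\mathrm dY_t=\{Z_t+\sigma_tb_t\}(Y_t)\dd t+\sigma_t(Y_t)\dd B_t.$$
They proved a general well-posedness criterion \cite[Theorem 2.1]{HW}. They deduced that, on a generalized Heisenberg group $\R^m_x\times\R^d_y$, the equation is strongly well-posed up to the life time if, locally,
$$(1-\Delta_y)^{1/4}b\in L^q_tL^p_{x,y},\qquad \frac2q+\frac{m+2d}p<1$$
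\cite[Theorem 3.1]{HW}. Most of their work goes into an $L^q_tL^p_{x,y}$ bound on second derivatives of the Zvonkin map. It involves a second order Bismut formula, Riesz transforms, interpolation and embedding theorems for subelliptic Sobolev spaces, maximal regularity, and a fractional product rule. Nam \cite{Nam} later treated all Carnot groups by Calder\'on--Zygmund theory, under an assumption which in step two asks for a full horizontal gradient of $b$.

We prove both theorems of \cite{HW} without these tools. There are two changes.

The first concerns the general theorem. In \cite{HW}, Krylov's estimate is proved first, in two stages, and It\^o's formula is then extended to the Zvonkin map by smoothing the drift. We reverse the order. It\^o's formula holds for all potentials by the monotone class theorem, and Krylov's estimate is a quick consequence. One hypothesis of \cite{HW} becomes unnecessary. The final step keeps the strategy of \cite{HW}, a Zvonkin map and a maximal function, because the remaining hypotheses are phrased in those terms.

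The second concerns Heisenberg groups. Let $z+u_t(z)$ be the Zvonkin map. Uniqueness only requires that $\nabla u$ be small and that $\ns\nabla u$ be square integrable along the reference diffusion. It\^o's formula for $|\nabla u|^2$ gives both bounds at once. The only fact about the group that we quote is that its heat kernel is a Schwartz function.

Several ideas are borrowed. The closest work is that of Chen and Hao \cite{CH} on kinetic SDEs. They bound a mixed second derivative along trajectories by It\^o's isometry and a Girsanov comparison, in combination with dyadic decompositions and $L^p$ maximal regularity. Energy estimates in which the derivative of the drift is integrated by parts appear, for non-degenerate noise, in \cite{BFGM,LZ}. Our norm \eqref{norm} is the ``supremum plus BMO'' norm used for quadratic BSDEs \cite{Te}. Interpolating between two solutions and applying Girsanov's theorem is done in \cite{KR,FF}; on a group the interpolation needs the correction in \eqref{interp}. The logarithmic functional comes from \cite{CD,CJ}, the Neumann series from \cite{SV}, the moment bound \eqref{Kh} from \cite{Kh}, and the commutator argument for \eqref{Kohn} from \cite{Ko}. To our knowledge, Lemma \ref{IBP} and its use in Proposition \ref{energy} are new.

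Section 2 treats the general theorem, and Section 3 treats Heisenberg groups.

\section{General results}

Fix $T>0$ and an $m$-dimensional Brownian motion $B$. Let $Z:[0,T]\times\R^N\to\R^N$ and $\sigma:[0,T]\times\R^N\to\R^N\otimes\R^m$ be measurable and locally bounded. Assume that the reference equation
\begin{equation}\label{E0}
\mathrm dX_t=Z_t(X_t)\dd t+\sigma_t(X_t)\dd B_t
\end{equation}
has a unique solution from every starting point $(s,x)$. Denote its Markov transition operators by $P_{s,t}$ and its generator by $\LL_s$. For measurable $b:[0,T]\times\R^N\to\R^m$ we study
\begin{equation}\label{E1}
\mathrm dY_t=\{Z_t+\sigma_tb_t\}(Y_t)\dd t+\sigma_t(Y_t)\dd B_t.
\end{equation}
A solution up to a stopping time $\tau\le T$ is a continuous adapted process for which the drift is integrable and \eqref{E1} holds on $[0,\tau]$. Nothing else is required of it.

Write $L^q_p=L^q([0,T];L^p(\R^N))$, and let $W^q_p$ consist of the $f\in L^q_p$ with $\nabla f\in L^q_p$. The subscript $loc$ means that $hf$ is in the space for all $h\in C_0^\infty(\R^N)$. A test function is an element of $C_0^\infty([0,T]\times\R^N)$. We write $\|\cdot\|_\infty$ for the uniform norm, $|\cdot|$ for the Euclidean norm of a vector or tensor, and $q'$ for the exponent conjugate to $q$. The vector of derivatives of $f$ along the columns of $\sigma$ is $\ns f$, and $\nabla_{\sigma b}f=(\ns f)b$.

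Let $\KK_1$, respectively $\KK_2$, be the set of $(p,q)\in(1,\infty]^2$ for which there is $\gamma\in L^{q'}([0,T])$ such that, for all $s<t$ and $f\in L^p(\R^N)$,
$$\|P_{s,t}f\|_\infty\le\gamma(t-s)\|f\|_{L^p},\quad\text{respectively}\quad
\|\nabla_{\sigma_s}P_{s,t}f\|_\infty\le\gamma(t-s)\|f\|_{L^p}.$$
Put $2\KK_1=\{(2p,2q):(p,q)\in\KK_1\}$. Jensen's inequality gives $2\KK_1\subset\KK_1$. For $\lambda\ge0$, the potential of $f$ and its $\sigma$-gradient are
\begin{equation}\label{Q}
(Q_\lambda f)_s=\int_s^T\e^{-\lambda(t-s)}P_{s,t}f_t\dd t,\qquad
(\ns Q_\lambda f)_s=\int_s^T\e^{-\lambda(t-s)}\nabla_{\sigma_s}P_{s,t}f_t\dd t.
\end{equation}
We use the two assumptions of \cite{HW}.
\begin{enumerate}
\item[$(A_1)$] For every $R>0$ there is $c>0$ such that $|\sigma_t(x)b_t(x)|\ge c|b_t(x)|$ for $t\le T$, $|x|\le R$.
\item[$(A_2)$] For every test function $f$ and $\lambda\ge0$, the potential $u=Q_\lambda f$ is a classical solution of $(\partial_s+\LL_s-\lambda)u=-f$.
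\end{enumerate}
Here ``classical'' means that It\^o's formula applies to $u$, with $\ns u$ given by \eqref{Q}. The Zvonkin map is defined by the equation
\begin{equation}\label{IE}
u=Q_\lambda(\nabla_{\sigma b}u+\sigma b).
\end{equation}
By \eqref{Q}, this is a closed system for the pair $(u,\ns u)$. Let $\BB$ be the space of bounded Borel pairs, with norm $\|u\|_\BB=\|u\|_\infty+\|\ns u\|_\infty$.

\begin{thm}\label{T1}
Assume $(A_1)$ and $(A_2)$.
\begin{enumerate}
\item[$(1)$] Let $(p,q)\in\KK_1\cap\KK_2$ and $L>0$. There are $\tilde\lambda>0$ and a positive function $\psi$ decreasing to $0$ with the following property. If $\lambda\ge\tilde\lambda$ and $\|b\|_{L^q_p}\vee\|\sigma b\|_{L^q_p}\le L$, then \eqref{IE} has a unique solution $\Xi_\lambda b\in\BB$. For two such drifts,
$$\|\Xi_\lambda b-\Xi_\lambda\tilde b\|_\BB\le\psi(\lambda)\big\||b-\tilde b|+|\sigma(b-\tilde b)|\big\|_{L^q_p}.$$
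If $p<\infty$, then $\Xi_\lambda b$ is a limit in $\BB$ of potentials of test functions, so the pair $(\Xi_\lambda b,\ns\Xi_\lambda b)$ is continuous whenever theirs are.
\item[$(2)$] If $b\in L^q_p$ with $(p,q)\in2\KK_1$, then from every $x$ the equation \eqref{E1} has a weak solution on $[0,T]$ with $\E\exp\big(c\int_0^T|b_t(Y_t)|^2\dd t\big)<\infty$ for all $c>0$.
\item[$(3)$] Let $(p,q)\in2\KK_1\cap\KK_2$, $|b|+|\nabla\sigma|\in L^q_{p,loc}$ and $Z\in W^q_{p,loc}$. Suppose that for every $h\in C_0^\infty(\R^N)$,
\begin{equation}\label{hyp}
\ns\Xi_\lambda(hb)\in W^q_{p,loc}\ \text{ for large }\lambda,\qquad
\lim_{\lambda\to\infty}\|h\nabla\Xi_\lambda(hb)\|_\infty=0.
\end{equation}
Then from every $x$ the equation \eqref{E1} has a pathwise unique strong solution up to the life time $\lim_{n\to\infty}T\wedge\inf\{t:|Y_t|\ge n\}$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} This is \cite[Theorem 2.1]{HW}, without the further hypothesis in (3) that $\Xi_\lambda$ maps test functions into $C^{1,2}$. Two points of the formulation need comment.

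(a) The uniform norms, the differentiation under the integral in \eqref{Q} and the reading of $(A_2)$ are those used in \cite[Lemma 2.3 and the proof of Theorem 2.2]{HW}. There $\KK_2$ is printed with $\sigma_t$, but it is applied with $\sigma_s$.

(b) In \cite{HW} continuity is part of the definition of $\BB$, and it is obtained from the density of test functions. The last sentence of (1) is what that argument gives. For $p=\infty$ density fails, and we do not claim continuity. The proviso in that sentence cannot be dropped. Indeed, take $N=m=1$, $Z=0$, and let $\sigma_t$ jump from $1$ to $-1$ at $T/2$. If $b=\sigma\phi$ with $0\le\phi\in C_0^\infty(\R)$, $\phi\ne0$, then $u=\Xi_\lambda b$ is smooth and $u_{T/2}$ is not constant, so $\ns u=\sigma\partial_xu$ jumps. Continuity plays no role in (2) and (3).

\subsection{Weak existence and Krylov's estimate}

Weak existence and an estimate valid for all solutions are contained in the next result.

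\begin{thm}\label{T2}
Assume $(A_1)$ and $(A_2)$, and let $b\in L^q_p$ with $(p,q)\in2\KK_1$.
\begin{enumerate}
\item[$(1)$] The conclusion of Theorem \ref{T1}(2) is true.
\item[$(2)$] If also $(p,q)\in\KK_2$, there is $C$ such that every solution $Y$ of \eqref{E1} up to a stopping time $\tau$ satisfies
\begin{equation}\label{Kr}
\E\int_0^\tau f_t(Y_t)\dd t\le C\|Q_0f\|_\infty\quad\text{for all Borel }f\ge0.
\end{equation}
\end{enumerate}
\end{thm}

We start with two elementary facts. By H\"older's inequality in \eqref{Q},
\begin{equation}\label{basic}
\begin{split}
\|Q_\lambda f\|_\infty&\le\psi_0(\lambda)\|f\|_{L^q_p}\quad\text{if }(p,q)\in\KK_1,\\
\|Q_\lambda f\|_\BB&\le\psi_0(\lambda)\|f\|_{L^q_p}\quad\text{if }(p,q)\in\KK_1\cap\KK_2,
\end{split}
\end{equation}
where $\psi_0(\lambda)=C\|\e^{-\lambda\cdot}\gamma\|_{L^{q'}}$ decreases to $0$. In the second case, take $\lambda$ with $\psi_0(\lambda)\|b\|_{L^q_p}\le\frac12$. Then $\nabla_{\sigma b}Q_\lambda$ has norm at most $\frac12$ on $L^q_p$. Hence for each $f\in L^q_p$ there is exactly one $u\in\BB$ with
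\begin{equation}\label{res}
u=Q_\lambda(\nabla_{\sigma b}u+f),
\end{equation}
namely $u=Q_\lambda(1-\nabla_{\sigma b}Q_\lambda)^{-1}f$. It satisfies $\|u\|_\BB\le2\psi_0(\lambda)\|f\|_{L^q_p}$.

\begin{lem}\label{Ito}
Assume $(A_1)$ and $(A_2)$, and let $Y$ solve \eqref{E1} up to $\tau$. Let $u=Q_\lambda g$ with $g\in L^q_p$ and $(p,q)\in\KK_1\cap\KK_2$. Then $\int_0^\tau|g_t(Y_t)|\dd t<\infty$ a.s., and on $[0,\tau]$
\begin{equation}\label{ito}
\mathrm du_t(Y_t)=(\lambda u+\nabla_{\sigma b}u-g)_t(Y_t)\dd t+\ns u_t(Y_t)\dd B_t.
\end{equation}
The same holds for any other initial time.
\end{lem}

\begin{proof}
Suppose that $g^n\to g$ pointwise, with $|g^n|$ dominated by an element of $L^q_p$. Then $Q_\lambda g^n\to Q_\lambda g$ and $\ns Q_\lambda g^n\to\ns Q_\lambda g$ boundedly and at every point, by dominated convergence in \eqref{Q}. (When $p=\infty$, note that $f\mapsto\nabla_{\sigma_s}P_{s,t}f(x)$ is a limit of difference quotients of measures. It is therefore given by a measure, by Nikodym's theorem that a setwise limit of finite signed measures is a finite signed measure.) Also $\int_0^\tau|b_t(Y_t)|\dd t<\infty$ by $(A_1)$. So in the integrated form of \eqref{ito}, every term that involves $u$ converges in probability.

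For test functions, \eqref{ito} holds by $(A_2)$. By the preceding paragraph and the monotone class theorem, it holds for all bounded Borel $g$ with compact support. For $0\le g\in L^q_p$ take $g^n=(g\wedge n)1_{\{|x|\le n\}}$. The integral of $g^n(Y)$ increases to that of $g(Y)$, which is finite because all the other terms converge. The general case follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Let $X$ solve \eqref{E0} from $(s,x)$, and let $f\ge0$. Expand the $k$-th power below as an integral over $s=t_0<t_1<\dots<t_k<T$, and insert $1\le\e^{\lambda T}\prod_i\e^{-\lambda(t_i-t_{i-1})}$. The Markov property gives
\begin{equation}\label{Kh}
\E\Big(\int_s^Tf_t(X_t)\dd t\Big)^k\le k!\,\e^{\lambda T}\|Q_\lambda f\|_\infty^k,\qquad k\ge1,\ \lambda\ge0.
\end{equation}
Since $(p/2,q/2)\in\KK_1$, we have $\|Q_\lambda|b|^2\|_\infty\to0$ as $\lambda\to\infty$. So $I=\int_s^T|b_t(X_t)|^2\dd t$ has all exponential moments, uniformly in $(s,x)$. By Novikov's criterion, $\Gamma=\exp\big(\int_s^T\langle b_t(X_t),\mathrm dB_t\rangle-I/2\big)$ is a probability density. By Girsanov's theorem, $X$ is a weak solution of \eqref{E1} under $\QQ=\Gamma\PP$. The Cauchy--Schwarz inequality gives $\E\Gamma^2\le(\E\e^{6I})^{1/2}\le C$. Using it again, together with \eqref{Kh} for $k=2$, we get
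\begin{equation}\label{Gir}
\E_\QQ\e^{cI}<\infty\quad(c>0),\qquad\E_\QQ\int_s^Tf_t(X_t)\dd t\le C\|Q_0f\|_\infty.
\end{equation}

(2) By monotone convergence we may take $f$ bounded with compact support. Let $u$ solve \eqref{res}. By Lemma \ref{Ito}, along any solution of \eqref{E1},
$$\mathrm d\{\e^{-\lambda t}u_t(Y_t)\}=-\e^{-\lambda t}f_t(Y_t)\dd t+\e^{-\lambda t}\ns u_t(Y_t)\dd B_t,$$
and $\ns u$ is bounded. Apply this first to the solution from $(s,x)$ built in (1). Since $u_T=0$, \eqref{Gir} shows that $0\le u_s(x)\le C\|Q_0f\|_\infty$ for every $(s,x)$. Now apply it to the given $Y$. As $u\ge0$,
$$\E\int_0^\tau\e^{-\lambda t}f_t(Y_t)\dd t\le\E u_0(Y_0)\le C\|Q_0f\|_\infty.$$
This proves \eqref{Kr}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Assertion (2) has been proved above.

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Choose $\tilde\lambda$ with $L\psi_0(\tilde\lambda)\le\frac12$. Equation \eqref{IE} is \eqref{res} with $f=\sigma b$, so it has a unique solution, and $\|\Xi_\lambda b\|_\BB\le1$. The difference $\Xi_\lambda b-\Xi_\lambda\tilde b$ solves \eqref{res} with
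$$f=\nabla_{\sigma(b-\tilde b)}\Xi_\lambda\tilde b+\sigma(b-\tilde b).$$
This gives the estimate with $\psi=2\psi_0$. The last assertion follows from \eqref{basic} and the density of test functions. (If $q=\infty$, approximate in $L^1_p$ with bounded $L^\infty_p$ norms, and write $\gamma$ as a bounded function plus one that is small in $L^1$.)
\end{proof}

The following lemma will give uniqueness both here and in Section 3.

\begin{lem}\label{log}
Let $\xi_0=0$ and $\mathrm d\xi_t=\alpha_t\dd t+\Sigma_t\dd B_t$ on $[0,\tau]$. Suppose that $|\alpha|\le\kappa|\xi|+\epsilon$ and $|\Sigma|^2\le\kappa|\xi|^2$ for some nonnegative processes $\kappa,\epsilon$. Then for all $t$ and all $\delta>0$,
$$\E\log\big(1+\delta^{-2}|\xi_{t\wedge\tau}|^2\big)\le\E\int_0^\tau(3\kappa_s+\delta^{-1}\epsilon_s)\dd s.$$
\end{lem}

\begin{proof}
The function $\Psi(\xi)=\log(1+\delta^{-2}|\xi|^2)$ satisfies $|\nabla\Psi|\le\min\{2|\xi|^{-1},\delta^{-1}\}$ and $\nabla^2\Psi\le2(\delta^2+|\xi|^2)^{-1}\mathrm{Id}$. Apply It\^o's formula, localization and Fatou's lemma.
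\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(3)]
(a) \emph{Reduction.} Fix $n>|x|$ and $h\in C_0^\infty(\R^N)$ equal to $1$ on $\{|\cdot|\le n+1\}$. Consider \eqref{E1} with its coefficients set to zero after the first exit from $\{|\cdot|<n\}$. This stopped equation has a weak solution, by (2) applied to $hb$. For progressive path-dependent coefficients, weak existence and pathwise uniqueness imply strong existence (the Yamada--Watanabe theorem, \cite[Chapter 21]{Ka}). Uniqueness also makes the solutions for different $n$ consistent.

So let $Y^0,Y^1$ be two solutions from $x$, driven by the same $B$, which stay in $\{|\cdot|\le n\}$ up to a stopping time $\tau$. It suffices to prove that they agree on $[0,\tau]$. On this interval both solve \eqref{E1} with $hb$ in place of $b$, so both satisfy \eqref{Kr}.

(b) \emph{Uniqueness.} Let $u=\Xi_\lambda(hb)$ and $\theta_t(z)=z+u_t(z)$. By \eqref{hyp} we can fix $\lambda$ so that $u_t$ is $\frac12$-Lipschitz on $\{|\cdot|\le n\}$ and $\Phi:=h\,(Z,\sigma+\ns u)\in W^q_p$. Lemma \ref{Ito} gives
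$$\mathrm d\theta_t(Y^i_t)=(Z+\lambda u)_t(Y^i_t)\dd t+(\sigma+\ns u)_t(Y^i_t)\dd B_t,\qquad i=0,1.$$
Let $F_t$ be a sufficiently large dimensional constant times the Hardy--Littlewood maximal function of $|\nabla\Phi_t|$. It is classical (see \cite[Appendix A]{CD}) that $\|F_t\|_{L^p}\le C\|\nabla\Phi_t\|_{L^p}$, and that
$$|\Phi_t(z)-\Phi_t(z')|\le|z-z'|\{F_t(z)+F_t(z')\}$$
at Lebesgue points of $\Phi_t$. Setting $F=\infty$ on a null set makes this true everywhere.

The process $\xi=\theta(Y^1)-\theta(Y^0)$ satisfies $|Y^1-Y^0|\le2|\xi|$. So Lemma \ref{log} applies with $\epsilon=0$ and $\kappa=C\{1+F^2(Y^0)+F^2(Y^1)\}$. Since $F^2\in L^{q/2}_{p/2}$, \eqref{Kr} and \eqref{basic} give $\E\int_0^\tau\kappa_t\dd t<\infty$. Letting $\delta\to0$ yields $\xi_{t\wedge\tau}=0$ a.s. for every $t$.
\end{proof}

\section{Singular drifts on generalized Heisenberg groups}

\subsection{Setting and main result}

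Let $m\ge2$, $d\ge1$, $N=m+d$ and $\nu=m+2d$. Write $z=(x,y)\in\R^m\times\R^d$. Given $m\times m$ matrices $\Theta,A_1,\dots,A_d$, let $\sigma$ be the matrix whose columns are the vector fields
$$U_i=\sum_{k=1}^m\Theta_{ki}\partial_{x_k}+\sum_{l=1}^d(A_lx)_i\partial_{y_l},\qquad1\le i\le m.$$
The reference generator is $\LL=\frac12\sum_iU_i^2$, and its semigroup is $P_t$. Equation \eqref{E1} becomes
\begin{equation}\label{EH}
\mathrm dY_t=\{Z+\sigma b_t\}(Y_t)\dd t+\sigma(Y_t)\dd B_t,\qquad Z=\frac12\sum_{l=1}^d{\rm tr}(\Theta A_l)\partial_{y_l}.
\end{equation}
Our assumption is the following.
\begin{enumerate}
\item[$(H)$] $\Theta$ is invertible, and the matrices $G_l=A_l\Theta-\Theta^*A_l^*$ are linearly independent.
\end{enumerate}
Since $[U_i,U_j]=\sum_l(G_l)_{ji}\partial_{y_l}$, it implies that each $\partial_{y_l}$ is a linear combination of the $U_iU_j$ with constant coefficients. Put
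$$\Lambda=(-\Delta_y)^{1/4},\qquad\|f\|_\HH=\|f\|_{L^q_p}+\|\Lambda f\|_{L^q_p}.$$

\begin{thm}\label{T3}
Assume $(H)$, and let $p,q\in[1,\infty]$ satisfy
\begin{equation}\label{pq}
\frac2q+\frac\nu p<1.
\end{equation}
\begin{enumerate}
\item[$(1)$] If $b\in L^q_p$, then from every initial point \eqref{EH} has a weak solution on $[0,T]$ with $\E\exp\big(c\int_0^T|b_t(Y_t)|^2\dd t\big)<\infty$ for all $c>0$.
\item[$(2)$] If $\|hb\|_\HH<\infty$ for all $h\in C_0^\infty(\R^N)$, then from every initial point \eqref{EH} has a pathwise unique strong solution up to the life time.
\end{enumerate}
\end{thm}

\paragraph{Remark 3.1.} This contains \cite[Theorem 3.1]{HW}. The assumption made there gives $G_l\ne0$ and $|\sum_la_lG_lv|^2\ge(1-\varepsilon)\sum_la_l^2|G_lv|^2$ with $\varepsilon<1$, which implies $(H)$. The norm $\|(1-\Delta_y)^{1/4}f\|_{L^q_p}$ used there is equivalent to $\|f\|_\HH$ \cite[Chapter V, \S3.2]{St}. Finally, $Z$ is printed there without the factor $\frac12$. This does not matter. A substitution $y\mapsto y-tc$ changes $Z$ by any constant vector in the $y$-directions, and it preserves the norms of the drift and the boundedness of its support after truncation.

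\subsection{Proof of Theorem \ref{T3}}

From now on $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $\preceq$ denotes inequality up to a constant factor. The law
$$(x,y)\bullet(x',y')=\big(x+x',\ y+y'+(\langle A_lx,\Theta^{-1}x'\rangle)_{l\le d}\big)$$
makes $\R^N$ a stratified group, with dilations $(x,y)\mapsto(rx,r^2y)$ and left-invariant generators $U_i$. On such a group the heat semigroup is a convolution with a kernel which is homogeneous under the dilations and belongs to the Schwartz class \cite[Propositions 1.68 and 1.74]{FS}. That is, for some Schwartz probability density $\rho$,
\begin{equation}\label{heat}
P_tf(z)=\int_{\R^N}\tilde f\rho,\qquad\text{where }\tilde f(x',y')=f\big(z\bullet(\sqrt t\,x',ty')\big).
\end{equation}
A direct computation gives
\begin{equation}\label{scale}
\|\tilde f\|_p=t^{-\frac\nu{2p}}\|f\|_p,\quad U_i\tilde f=\sqrt t\,\widetilde{U_if},\quad
\Lambda\tilde f=\sqrt t\,\widetilde{\Lambda f},\quad\partial_{y_l}\tilde f=t\,\widetilde{\partial_{y_l}f}.
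\end{equation}
Since $P_1f(z)=\int f(z')\rho(z^{-1}\bullet z')\dd z'$, we have $|P_1f(0)|+|\nabla P_1f(0)|\preceq\|f\|_r$ for every $r\in[1,\infty]$. By translation and scaling,
$$\|P_tf\|_\infty\preceq t^{-\frac\nu{2r}}\|f\|_r,\qquad\|\ns P_tf\|_\infty\preceq t^{-\frac12-\frac\nu{2r}}\|f\|_r.$$
Condition \eqref{pq} implies $p,q>2$ and
\begin{equation}\label{int}
t^{-\frac\nu p}\in L^{(q/2)'}([0,T]),\qquad t^{-\frac12-\frac\nu{2p}}\in L^{q'}([0,T]).
\end{equation}
Hence $(p,q)\in2\KK_1\cap\KK_2$. Assumption $(A_1)$ holds because $\Theta$ is invertible, and $(A_2)$ holds because the coefficients are affine. So Theorem \ref{T2} applies, and Theorem \ref{T3}(1) follows.

For (2) we need the Zvonkin map only when $b$ is a test function. The coefficients of \eqref{EH} are then smooth, with bounded derivatives of every positive order. Let $Y^z_{s,t}$ be its flow, and put
$$u_s(z)=\E\int_s^T\e^{-\lambda(t-s)}(\sigma b_t)(Y^z_{s,t})\dd t,\qquad\theta_s(z)=z+u_s(z).$$
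By the standard theory of smooth flows \cite{Ku}, $u$ is smooth, all its spatial derivatives are bounded, and
\begin{equation}\label{PDE}
(\partial_s+\LL-\lambda)u+\sum_{i=1}^mb^iU_i\theta=0,\qquad u_T=0.
\end{equation}
For a smooth function $g$ on $[0,T]\times\R^N$, set
\begin{equation}\label{norm}
[g]_\lambda=\|g\|_\infty+\big\|Q_\lambda|\ns g|^2\big\|_\infty^{1/2}.
\end{equation}
The one estimate we need is the following. It is proved in the next subsection.

\begin{prp}\label{energy}
For all $R,L>0$ there is $\lambda>0$ such that $[\nabla u]_\lambda\le\frac12$ for every test function $b$ which is supported in $\{|z|\le R\}$ and satisfies $\|b\|_\HH\le L$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Argue as in step (a) of the proof of Theorem \ref{T1}(3). We may assume that $b$ has compact support and $\|b\|_\HH<\infty$. We must show that two solutions $Y^0,Y^1$ from the same point, which stay in a fixed ball up to $\tau$, agree on $[0,\tau]$. Put $\beta^i_t=b_t(Y^i_t)$. By \eqref{Kr} and \eqref{basic}, $\int_0^\tau(|\beta^0_t|^2+|\beta^1_t|^2)\dd t$ is finite a.s. After a further stopping we may assume that it is at most a constant $k$.

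(a) \emph{Interpolation.} For $r\in[0,1]$ let $\beta^r=(1-r)\beta^0+r\beta^1$ and
\begin{equation}\label{interp}
Y^r=(1-r)Y^0+rY^1-r(1-r)D,\qquad D_t=\int_0^t\{\sigma(Y^1_s)-\sigma(Y^0_s)\}(\beta^1_s-\beta^0_s)\dd s.
\end{equation}
The $x$-component of $D$ vanishes, and $\sigma$ is an affine function of $x$ alone. So $\sigma^r:=\sigma(Y^r)$ equals $(1-r)\sigma^0+r\sigma^1$. The identity
$$(1-r)\sigma^0\beta^0+r\sigma^1\beta^1=\sigma^r\beta^r+r(1-r)(\sigma^1-\sigma^0)(\beta^1-\beta^0)$$
then shows that
$$\mathrm dY^r_t=Z\dd t+\sigma(Y^r_t)(\beta^r_t\dd t+\mathrm dB_t).$$
Let $\Gamma=\exp\big(-\int_0^\tau\langle\beta^r_t,\mathrm dB_t\rangle-\frac12\int_0^\tau|\beta^r_t|^2\dd t\big)$. Under $\Gamma\PP$, the process $Y^r$ coincides up to $\tau$ with a solution of the reference equation. Moreover $\E\Gamma^{-1}\le\e^k$. The Cauchy--Schwarz inequality and the second moment bound in \eqref{Kh} give
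\begin{equation}\label{comp}
\E\int_0^\tau f_t(Y^r_t)\dd t\le\sqrt{2\e^k}\,\|Q_0f\|_\infty,\qquad f\ge0,\ r\in[0,1].
\end{equation}

(b) \emph{Uniqueness.} Extend $b$ by zero in time, and let $b_n$ be its Euclidean mollifications in $(t,z)$. They have a common compact support, and $\|b_n\|_\HH\le\|b\|_\HH$. They converge to $b$ in $L^{q_0}_{p_0}$ for any finite $p_0\le p$, $q_0\le q$ satisfying \eqref{pq}. Hence $\|Q_0|b-b_n|\|_\infty\to0$.

Let $u,\theta$ correspond to $b_n$, with $\lambda$ given by Proposition \ref{energy}. Neither $\lambda$ nor the constants below depend on $n$. By \eqref{PDE} and the classical It\^o formula,
$$\mathrm d\theta_t(Y^i_t)=\{Z+\lambda u+(\ns\theta)(b-b_n)\}_t(Y^i_t)\dd t+\ns\theta_t(Y^i_t)\dd B_t,\qquad i=0,1.$$
Consider the $\R^{2N}$-valued process $\xi=(\theta(Y^1)-\theta(Y^0),D)$. Since $|\nabla u|\le\frac12$,
$$|Y^1-Y^0|\le2|\xi|,\qquad|\partial_rY^r|\le3|\xi|,\qquad|\dot D|\preceq|\beta^1-\beta^0|\,|\xi|.$$
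The commutators $[\partial_j,U_i]$ have constant coefficients, so $|\nabla\ns\theta|\preceq1+|\ns\nabla u|$. Integrating along the curve $r\mapsto Y^r_t$, we get
$$|\ns\theta(Y^1)-\ns\theta(Y^0)|^2\preceq|\xi|^2\int_0^1\big(1+|\ns\nabla u|^2(Y^r)\big)\dd r.$$
So Lemma \ref{log} applies with
$$\kappa=C\Big(1+|\beta^1-\beta^0|+\int_0^1|\ns\nabla u|^2(Y^r)\dd r\Big),\qquad\epsilon=C\sum_{i=0,1}|b-b_n|(Y^i).$$
Proposition \ref{energy} gives $\|Q_0|\ns\nabla u|^2\|_\infty\le\e^{\lambda T}$. Using \eqref{comp} for both $\kappa$ and $\epsilon$, we obtain
$$\E\log\Big(1+\frac{|Y^1_{t\wedge\tau}-Y^0_{t\wedge\tau}|^2}{4\delta^2}\Big)\preceq1+\delta^{-1}\big\|Q_0|b-b_n|\big\|_\infty.$$
Let $n\to\infty$, and then $\delta\to0$. It follows that $Y^1_{t\wedge\tau}=Y^0_{t\wedge\tau}$ a.s.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}

Differentiating \eqref{PDE} produces $\nabla b$. The next lemma removes this derivative, at the cost of half a $y$-derivative of $b$ and one horizontal derivative of the other factor.

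\begin{lem}\label{IBP}
Let $2\le p\le\infty$ and $R>0$. For all $t>0$ and all $f,g\in C_0^\infty(\R^N)$ with $f$ supported in $\{|z|\le R\}$,
$$|P_t(g\nabla f)|\preceq t^{-\frac\nu{2p}}\big(\|f\|_p+\|\Lambda f\|_p\big)\Big\{t^{-\frac12}\|g\|_\infty+\big(P_t|\ns g|^2\big)^{\frac12}\Big\}.$$
\end{lem}

\begin{proof}
Each $\partial_{x_k}f$ is a linear combination of the $U_if$ and the $\partial_{y_l}(x_jf)$, and $\|\Lambda(x_jf)\|_p\le R\|\Lambda f\|_p$. So, by \eqref{heat} and \eqref{scale}, it suffices to prove for all $f,g\in C_0^\infty(\R^N)$ that
\begin{equation}\label{two}
\Big|\int\varphi\,U_if\Big|\preceq J\|f\|_p,\qquad\Big|\int\varphi\,\partial_{y_l}f\Big|\preceq J\|\Lambda f\|_p,
\end{equation}
where $\varphi=\rho g$ and $J=\|g\|_\infty+\|\sqrt\rho\,\ns g\|_2$.

Let $\omega(z)=(1+|z|^2)^{N/2}$. Since $p'\le2$ and $\omega^{-1}\in L^2\cap L^\infty$, H\"older's inequality gives $\|F\|_{p'}\preceq\|\omega F\|_2$ for every $F$. Since $\rho$ is a Schwartz function,
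$$\|\omega\varphi\|_2+\|\omega\ns\varphi\|_2+\|\ns(\omega\varphi)\|_2\preceq J.$$
As $\int\varphi\,U_if=-\int f\,U_i\varphi$, the first inequality in \eqref{two} follows.

For the second, let $K=\partial_{y_l}\Lambda^{-1}$. Then $\int\varphi\,\partial_{y_l}f=-\int K\varphi\,\Lambda f$, so we must show that $\|K\varphi\|_{p'}\preceq J$. Write $\partial_{y_l}=\sum c_{ij}U_iU_j$. By Plancherel's theorem $S=\partial_{y_l}\Lambda^{-2}$ is a contraction of $L^2$. It commutes with the $U_i$, whose coefficients do not depend on $y$. Hence, for $\phi\in C_0^\infty(\R^N)$,
\begin{equation}\label{Kohn}
\|K\phi\|_2^2=\int\partial_{y_l}\phi\;S\phi=-\sum_{i,j}c_{ij}\int U_j\phi\;SU_i\phi\preceq\|\ns\phi\|_2^2.
\end{equation}
It remains to insert the weight. Differentiating the Riesz kernel of $\Lambda^{-1}$, a multiple of $|a|^{1/2-d}$, gives
$$K\phi(x,y)=c\int_{\R^d}\{\phi(x,y+a)-\phi(x,y)\}\frac{a_l}{|a|^{d+3/2}}\dd a.$$
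Split $K=K_0+K_1$ according to $|a|\le1$ and $|a|>1$. The kernel of $K_1$ is integrable, so $K_1$ is bounded on every $L^r$. For $|a|\le1$ we have $|\omega(x,y+a)-\omega(x,y)|\preceq|a|\,\omega(x,y+a)$. Therefore
$$|K_0(\omega\varphi)-\omega K_0\varphi|(x,y)\preceq\int_{|a|\le1}|\omega\varphi|(x,y+a)\,|a|^{\frac12-d}\dd a,$$
and this kernel is integrable too. Together with \eqref{Kohn}, these bounds give
$$\|K\varphi\|_{p'}\preceq\|\omega K_0\varphi\|_2+\|\omega\varphi\|_2\preceq\|K(\omega\varphi)\|_2+\|\omega\varphi\|_2\preceq J,$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
We write $o(1)$ for quantities that tend to $0$ as $\lambda\to\infty$, uniformly over the drifts in the statement. Integrate Lemma \ref{IBP} in time. Use H\"older's inequality for the first term in braces, and the Cauchy--Schwarz and H\"older inequalities for the second. For every test function $g$ this gives
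\begin{equation}\label{key}
\|Q_\lambda(g\nabla b)\|_\infty\preceq L\Big\{\big\|\e^{-\lambda t}t^{-\frac12-\frac\nu{2p}}\big\|_{L^{q'}}+\big\|\e^{-\lambda t}t^{-\frac\nu p}\big\|_{L^{(q/2)'}}^{1/2}\Big\}[g]_\lambda=o(1)[g]_\lambda,
\end{equation}
where the norms in $t$ are taken on $[0,T]$ and the last step uses \eqref{int}.

Let $v=\nabla u$, with columns $v_j=\partial_ju$, $1\le j\le N$, and let $M=[v]_\lambda$. The commutator $V_{ji}=[\partial_j,U_i]$ is a constant combination of the $\partial_{y_l}$, so it commutes with $U_i$. Differentiating \eqref{PDE} therefore gives
$$(\partial_s+\LL-\lambda)v_j=-\sum_i(\partial_jb^i)U_i\theta-w_j,\qquad
w_j=\sum_i\big\{b^i(U_iv_j+V_{ji}\theta)+U_iV_{ji}u\big\}.$$
Fix $\chi\in C_0^\infty(\R^N)$ equal to $1$ on $\{|z|\le R\}$, and put $g_{ij}=\chi\langle v_j,U_i\theta\rangle$. Since $U_i\theta$ is the $i$-th column of $(\mathrm{Id}+v)\sigma$,
\begin{equation}\label{size}
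\begin{gathered}
|g_{ij}|\preceq(1+|v|)^2,\qquad|\ns g_{ij}|\preceq(1+|v|)(1+|v|+|\ns v|),\\
|w|\preceq(1+|b|)(1+|v|+|\ns v|).
\end{gathered}
\end{equation}
Now apply It\^o's formula to $\e^{-\lambda t}|v_t|^2$ along the reference diffusion, and take expectations. All the functions involved have polynomial growth, $v_T=0$, and $\LL|v|^2=2\langle v,\LL v\rangle+|\ns v|^2$. We obtain the energy identity
\begin{equation}\label{EI}
|v|^2+Q_\lambda\big(\lambda|v|^2+|\ns v|^2\big)=2\sum_{i,j}Q_\lambda(g_{ij}\,\partial_jb^i)+2Q_\lambda\langle v,w\rangle.
\end{equation}
Its right side is at most $C_b+\frac12Q_\lambda|\ns v|^2$, with a constant depending on the smooth drift $b$. Hence $M<\infty$.

By \eqref{size} and $Q_\lambda1\le T$, we have $[g_{ij}]_\lambda\preceq(1+M)^2$. So \eqref{key} bounds the sum in \eqref{EI} by $o(1)(1+M)^2$. For the last term, \eqref{size}, the Cauchy--Schwarz inequality and \eqref{basic} give
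$$|Q_\lambda\langle v,w\rangle|\preceq\big\|Q_\lambda(1+|b|)^2\big\|_\infty^{1/2}(1+M)^2=o(1)(1+M)^2.$$
Thus $M^2\le o(1)(1+M)^2$. Choose $\lambda$ so large that this $o(1)$ is at most $\frac19$. Then $M\le\frac13(1+M)$, that is, $M\le\frac12$.
\end{proof}

\end{document}
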